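\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{Limiting Yang-Lee Zeros of the Mean-Field Antiferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Yang-Lee zeros of the Ising antiferromagnet in which every spin of one sublattice is coupled to every spin of the other. Its root curves have so far been located by a numerical comparison of saddle points. We prove that, at every inverse temperature $k>0$, the real zeros have an explicit limiting density and the fraction of non-real zeros converges to an explicit number $F(k)\in(0,1)$. Up to symmetry, exactly one root curve leaves the pinching point and exactly one meets the negative real axis, and the exterior phase is paramagnetic. For small $k$ we obtain the complete limiting distribution. It is carried by two real segments and one closed curve around $z=-1$, which has size $k^{3/2}$, approaches a square, and holds a fraction $4k/3\pi+O(k^2)$ of the zeros. The additional root curve reported by Sedik, Bhat, Dhar and Shastry is absent in this range, and the antiferromagnetic exterior phase that accompanies it is absent at all temperatures. As $k\to\infty$ the zeros concentrate on one circle and its inverse image.
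\end{abstract}

\maketitle

\section{Introduction}

Yang and Lee related phase transitions to the zeros of the partition function in the complex fugacity plane, and proved that for Ising ferromagnets these zeros lie on the unit circle~\cite{YL,LY}. For the mean-field ferromagnet the distribution on the circle was studied by Katsura~\cite{Katsura} and is now known rigorously~\cite{Kab1}.

Much less is known for antiferromagnets (AFM). On the complete graph the zeros are real and negative~\cite{LRS}, and their limit is the free multiplicative normal law~\cite{Kab2,JKM}. That model has no N\'eel phase. On a fixed graph with a Hamilton path, Heilmann and Lieb showed that the zeros are real at sufficiently high temperature~\cite{HL}. Kam recently proved that for coupled chains this temperature is not uniform in the size~\cite{Kam}. On the square lattice the root curves have been studied numerically~\cite{Kim,AS}.

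The simplest model with a N\'eel phase has infinite-range coupling between two sublattices. Ohminami, Abe and Katsura located its root curves by selecting, at each complex field, the saddle point whose free energy has the lowest real part~\cite{OAK}. Sedik, Bhat, Dhar and Shastry applied this rule with a wider numerical search~\cite{SBDS}. They reported a further root curve, and a diagram in which the root curves enclose a paramagnetic region surrounded by an AFM phase. They also noted that none of their finite-size zeros lay near the new curve. The rule does not test whether a saddle point contributes to the integral, so the status of the curves was left open.

Here we decide which saddle points contribute along the whole real axis and the whole unit circle, at every temperature. This gives the limiting density of real zeros, the exact fraction of non-real zeros, and the ends of the root curves. At high temperatures we determine the limit in the entire plane. We do not determine the course of the root curve between its ends at intermediate temperatures.

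Section~\ref{sec:poly} introduces the polynomial and states the results. Section~\ref{sec:all} treats arbitrary temperatures. Section~\ref{sec:curves} treats high and low temperatures and compares the outcome with Ref.~\cite{SBDS}. A zero-free half-plane is derived in Appendix~\ref{app}.

\section{The Mean-Field Polynomial}
\label{sec:poly}

Let each sublattice have $n$ spins, and put $k=\beta|J|$, $z=e^{2\beta h}=-e^{-2\xi}$ and $m_j=2j/n-1$. The polynomial of Ref.~\cite{SBDS}, whose critical point is $k=1$, is
\begin{equation}
\mathcal Z_{\rm AFM}=\sum_{a,b=0}^n\binom na\binom nb z^{a+b}e^{nk(1-m_am_b)}=4^ne^{nk-2n\xi}Z_n(\xi).
\label{Z}
\end{equation}
Summing over $b$ gives
\begin{equation}
Z_n(\xi)=2^{-n}\sum_{a=0}^n(-1)^a\binom na e^{-n\xi m_a}\sinh^n(\xi+km_a).
\label{Zn}
\end{equation}
This function is even, has period $i\pi$ and is real on the real axis. It therefore suffices to work in the half-strip
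\[
\cS=\{\Re\xi\ge0,\ 0\le\Im\xi\le\pi/2\}.
\]
The bottom, left and top edges of $\cS$ correspond to the negative $z$-axis, the unit circle and the positive $z$-axis.

Put $U_n=n^{-1}\ln|Z_n|$. The probability measure giving equal weight to the $2n$ zeros modulo $i\pi$ is $\nu_n=\nabla^2U_n/4\pi$. The $U_n$ are subharmonic and locally bounded above, and we shall see that $U_n(0)$ converges. Hence every subsequence has a further subsequence that converges in $L^1_{\rm loc}$ to a subharmonic function $U$, with $\limsup U_n\le U$ everywhere and equality almost everywhere~\cite[Thm.~4.1.9]{Hor}. We call any such $U$ a \emph{limit potential}. Along the subsequence, $\nu_n\to\nu=\nabla^2U/4\pi$, and no mass escapes by Appendix~\ref{app}.

Two consequences will be used throughout. A continuous upper bound for $\limsup U_n$ on an open set also bounds $U$. If $U\le V$ on a connected open set where $V$ is harmonic, then equality at one point implies equality everywhere.

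\subsection{Saddle points}

The relevant phase is
\begin{equation}
\Psi(u,v)=\frac{(u-\xi)(v-\xi)}k+\ln(\sinh u\,\sinh v),
\end{equation}
whose values we take modulo $i\pi$. Its saddle points solve the mean-field equations
\begin{equation}
u=\xi-k\coth v,\qquad v=\xi-k\coth u .
\label{mf}
\end{equation}
The Hessian determinant is $(\mu-1)/k^2$, where $\mu=k^2/(\sinh u\sinh v)^2$. Along a branch of saddle points, $d\Psi/d\xi=\coth u+\coth v$.

\emph{Paramagnetic branch.} For $0<\Im\xi<\pi$, the equation $u+k\coth u=\xi$ has exactly one root $u_P$ with $0<\Im u<\pi$, and this root is simple. Indeed, for small $\epsilon$ the four sides of the rectangle $\epsilon\le\Im u\le\pi-\epsilon$, $|\Re u|\le1/\epsilon$ are mapped below, to the right of, above and to the left of $\xi$. The signs of $\Re\coth u$ and $\Im\coth u$ show that in $\cS$ we have $\Im u_P\le\pi/2$ and $0\le\Re u_P\le\Re\xi$. With $w=-k/\sinh^2u_P$,
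\begin{equation}
\mu=w^2,\qquad \frac{d\xi}{du_P}=1+w,\qquad \Psi_P=k+\ln k-w-\ln w,\qquad U_P:=\Re\Psi_P .
\label{P}
\end{equation}

For real $u$ we have $|u+k\coth u|\ge\xi_e$, where
\begin{equation}
\xi_e=\operatorname{arcsinh}\sqrt k+\sqrt{k(k+1)},
\end{equation}
with equality where $w=-1$. So the limit points of $u_P$ at a point of $(-\xi_e,\xi_e)$ are not real. For real $\xi$, a root with $\theta=\Im u\in(0,\pi/2)$ has $|w|=2\theta/\sin2\theta>1$ and is simple. Thus $u_P$ extends analytically across $(-\xi_e,\xi_e)$.

On the left edge of $\cS$ we have $u_P=i\theta$ and $w=k/\sin^2\theta$. On the top edge, $u_P=t+i\pi/2$ and $w=k/\cosh^2t$. As $\xi$ moves from $0$ up the left edge and out along the top, $w$ therefore decreases strictly from a value above $1$ to $0$. It equals $1$ at the \emph{pinching point}
\begin{equation}
\xi_c=\begin{cases} i\bigl(\arcsin\sqrt k-\sqrt{k(1-k)}\bigr), & k\le1,\\[2pt]
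i\pi/2+\operatorname{arccosh}\sqrt k+\sqrt{k(k-1)}, & k\ge1.\end{cases}
\end{equation}
For $k\ge1$ this is the physical critical field.

\emph{AFM branch.} Put $D=u-v\ne0$ and $Q=u+v$. The difference of Eqs.~\eqref{mf} reads $\sinh u\sinh v=-k\sinh D/D$. The two equations are then equivalent to
\begin{equation}
\cosh Q=\cosh D-2k\frac{\sinh D}D,\qquad 2\xi=Q-\frac{D\sinh Q}{\sinh D},
\label{QD}
\end{equation}
and they give
\begin{equation}
\mu=\Bigl(\frac D{\sinh D}\Bigr)^2,\qquad \Psi_A=k-D\coth D+\ln\frac{k\sinh D}D,\qquad U_A:=\Re\Psi_A .
\label{A}
\end{equation}
In particular, \emph{$0<\mu<1$ whenever $D$ is real and nonzero}. The AFM branch is the solution with $u=-v>0$ at $\xi=0$, continued analytically. We show below that it continues along $\partial\cS$, with $D>0$, up to $\xi_c$ in one direction and up to $\xi=k$ in the other.

\subsection{Main results}

\begin{theorem}[All temperatures]
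\label{T1}
Let $k>0$. The equation $U_A=U_P$ has exactly one solution $\xi_1$ in $(0,k)$. Removing $\xi_c$ and $\xi_1$ from $\partial\cS$ leaves a bounded arc $B_A\ni0$ and a remainder $B_P$. Every limit potential has the following properties in $\cS$.
\begin{enumerate}
\item[(a)] $U=U_A$ in a neighborhood of $B_A$. Also $U=U_P$ in a neighborhood of $B_P$ that includes the region $\Re\xi>\xi_e$.
\item[(b)] Near each of $\xi_c$ and $\xi_1$, a single analytic arc separates a region where $U=U_A$ from one where $U=U_P$. On these arcs $U_A=U_P$, and $\nu$ has linear density $|\Psi_A'-\Psi_P'|/4\pi$. The arc at $\xi_c$ makes the angle $\pi/4$ with $B_A$ if $k\neq1$, and $\pi/8$ if $k=1$. The support of $\nu$ separates $B_A$ from $B_P$ in the interior of $\cS$.
\end{enumerate}
Moreover, without passing to subsequences:
\begin{enumerate}
\item[(c)] The restriction of $\nu_n$ to the real $\xi$-axis converges weakly to the measure with density
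\begin{equation}
\rho(\xi)=\frac{\Im u_P(\xi)}{\pi k}\quad\text{for }\xi_1<|\xi|<\xi_e,\qquad \rho(\xi)=0\quad\text{otherwise}.
\label{rho}
\end{equation}
\item[(d)] The fraction of the zeros of $\mathcal Z_{\rm AFM}$ that are not real converges to
\begin{equation}
F(k)=\frac{\Im w(\xi_1)+\arg w(\xi_1)}\pi\in(0,1).
\label{F}
\end{equation}
\end{enumerate}
\end{theorem}

On the full interval $(-\xi_e,\xi_e)$, the function $\Im u_P/\pi k$ is the known density for the complete graph~\cite{Kab2,JKM}. Thus the sublattice structure removes from the axis exactly the mass in the window $|\xi|<\xi_1$.

\begin{theorem}[High temperatures]
\label{T2}
There is $k_0>0$ such that for $0<k<k_0$ the two arcs of Theorem~\ref{T1} are the ends of one analytic arc $\Gamma$ from $\xi_c$ to $\xi_1$. The whole sequence $U_n$ converges in $L^1_{\rm loc}$. The limit is $U_A$ in the bounded component of $\cS\setminus\Gamma$ and $U_P$ in the other.

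Hence $\nu_n$ converges to the sum of the measure~\eqref{rho} and the measure with density $|\Psi_A'-\Psi_P'|/4\pi$ on $\Gamma$, repeated on the three mirror images of $\Gamma$. As $k\to0$ these four arcs, divided by $k^{3/2}$, tend to the square $|\Re x|+|\Im x|=2/3$, and
\[
F(k)=\frac{4k}{3\pi}+O(k^2).
\]
\end{theorem}

\begin{theorem}[Low temperatures]
\label{T3}
For each $k$ choose any limit measure $\nu$, and express it in the variable $\lambda=e^{2k}z$. As $k\to\infty$, it converges on compact sets to the uniform measure of mass $1/2$ on the circle $|1+\lambda|=1$. The other half of the mass is the image under $z\to1/z$. In particular, $F(k)\to1$.
\end{theorem}

\subsection{Integral representations}

Expanding the hyperbolic sines and doing the Gaussian integrals verifies that
\begin{equation}
Z_n=\frac n{\pi k}\int_{\mathbb R^2}e^{n\Psi}\,ds\,dy,\qquad
\Psi=\frac{(p-\xi)^2-s^2}k+\ln(\sinh^2p-\sinh^2s),
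\label{HS}
\end{equation}
where $p=\xi+iy$, $u=p+s$ and $v=p-s$. An equivalent formula appears in Ref.~\cite{SBDS}. For each $s$ the vertical $p$-line may be shifted freely.

The classical N\"orlund--Rice formula writes Eq.~\eqref{Zn} as a sum of residues,
\[
Z_n=\frac{(-1)^nn!}{2\pi i\,n^n}\oint\frac{e^{-n\xi m}\sinh^n(\xi+km)}{\prod_{j=0}^n(m-m_j)}\,dm ,
\]
over a loop around the cut $[-1,1]$. By Stirling's formula and the trapezoidal rule, the integrand with its prefactor is a constant times $\sqrt n\,e^{n\phi}(m^2-1)^{-1/2}[1+O(1/n)]$, locally uniformly off the cut. Here
\begin{equation}
\phi(m)=-\xi m+\ln\sinh(\xi+km)-\frac12\int_{-1}^1\ln(m-t)\,dt-1 .
\label{phi}
\end{equation}
Put $u=\xi+km$ and $m=-\coth v$ with $|\Im v|<\pi/2$. Then
\begin{equation}
\phi=\Psi(u,v),\qquad \phi'=v-\xi+k\coth u,\qquad \phi''=(1-\mu)\sinh^2v .
\label{dphi}
\end{equation}
So the critical points of $\phi$ solve Eqs.~\eqref{mf}.

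\begin{lemma}
\label{L1}
Let $G$ be the real part of the phase in either representation. Let $K\subset K'$ be compact sets, with the phase locally holomorphic near $K'$. Suppose that $G\le C$ on the contour, and that $G\le c$ both on the contour outside $K$ and at all critical points in $K'$. Suppose also that $\int|\nabla G|\,dl>C-c$ along every path from $K$ to $\partial K'$. Then $\limsup U_n\le c$.
\end{lemma}

\begin{proof}
Move the contour by the flow of $-\nabla G$, multiplied by a smooth cutoff that is $0$ for $G\le c+\epsilon/2$ and $1$ for $G\ge c+\epsilon$. Only points of $K$ move. They cannot leave $K'$, since they would lose more than $C-c$ in height. The gradient is bounded below on $K'\cap\{G\ge c+\epsilon\}$, so after a finite time $G\le c+\epsilon$ on the whole contour. The integral is unchanged, the new contour does not depend on $n$, and the tails in Eq.~\eqref{HS} are Gaussian. Hence $\limsup U_n\le c+\epsilon$.
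\end{proof}

Suppose that at $\xi_0$ the maximum of $G$ on a contour is attained only at finitely many isolated critical points. Take for $K$ and $K'$ unions of small concentric balls about these points. Critical points persist under perturbation, and $C-c\to0$ as $\xi\to\xi_0$. So \emph{for $\xi$ near $\xi_0$, $U(\xi)$ is at most the largest value of $G$ at the nearby critical points}. We call this the stability property.

\section{Yang-Lee Zeros at Arbitrary Temperature}
\label{sec:all}

The phase in Eq.~\eqref{HS} is a holomorphic function of $p$ and $\sigma=s^2$. At $(p,\sigma)=(u_P,0)$ we have $\Psi_p=0$, $\coth^2p=1-w/k$ and
\[
\Psi_\sigma=\frac{w-1}k,\qquad \Psi_{pp}=\frac{2(1+w)}k,\qquad \Psi_{p\sigma}=-\frac{2w\coth p}k,\qquad \Psi_{\sigma\sigma}=\frac{2w}{3k}-\frac{w^2}{k^2}.
\]
Let $\Phi(\sigma)$ be the critical value of $\Psi$ with respect to $p$, near this point. Then
\begin{equation}
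\Phi(0)=\Psi_P,\qquad \Phi'(0)=\frac{w-1}k,\qquad \Phi''(0)\big|_{w=1}=\Psi_{\sigma\sigma}-\frac{\Psi_{p\sigma}^2}{\Psi_{pp}}=-\frac1{3k}.
\label{Phi}
\end{equation}

\subsection{The unit circle and the positive axis}
\label{sec:circle}

\emph{Left edge.} Let $\xi=i\eta$ and $p=i\theta$. The integrand in Eq.~\eqref{HS} has constant sign. With $r=\theta^2+s^2$, the product formula for $|\sinh(s+i\theta)|^2$ gives
\[
\Re\Psi=-\frac{r-2\eta\theta+\eta^2}k+\ln r+\sum_{j\ge1}\ln\frac{(r-2\pi j\theta+\pi^2j^2)(r+2\pi j\theta+\pi^2j^2)}{(\pi j)^4}.
\]
This is strictly concave in $(\theta,r)$ on the convex set $r\ge\theta^2$, and it tends to $-\infty$ at infinity. So it has a unique maximizer. The maximizer has $0\le\theta\le\pi/2$, because folding $\theta$ into this interval preserves $\sin^2\theta$ and does not increase $|\theta-\eta|$.

A maximizer on the boundary $s=0$ must be stationary in $\theta$, so it is the paramagnetic saddle. It must also have $\Psi_\sigma\le0$, that is, $w\le1$. By concavity these conditions are sufficient as well. For $w>1$ the maximum is therefore attained at a pair of saddles with real $D=\pm2s\ne0$.

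\emph{Top edge.} Let $\xi=R+i\pi/2$ and $p=t+i\pi/2+iy$. Then
\[
\Re\Psi\le E(t,s)-\frac{y^2}k,\qquad E(t,s)=\frac{(t-R)^2-s^2}k+\ln\bigl[\cosh(t+s)\cosh(t-s)\bigr],
\]
with equality at $y=0$. The function $E$ is strictly convex in $t$. For each $s$ we shift the $p$-line to its minimizer $t(s)$, which satisfies $|t(s)-R|\le k$. The function $e(s)=E(t(s),s)$ is even and tends to $-\infty$. Its stationary points are saddles with real $D=2s$, and at such a point $e''$ has the sign of $\mu-1$.

Every stationary point with $s>0$ is thus a strict local maximum. It follows that $e$ has only one local maximum on $[0,\infty)$, since two would enclose a minimum. By Eq.~\eqref{Phi}, it lies at $s=0$ if $w\le1$ and at $s>0$ if $w>1$.

On both edges the maximizers are nondegenerate when $w\ne1$, because $\mu\neq1$. Being unique up to $s\to-s$, they vary continuously with $\xi$. For $w>1$ they therefore form the AFM branch. The stability property and the saddle-point formula now give
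\begin{equation}
\begin{array}{lll}
w(\xi_0)>1:& U\le U_A\text{ near }\xi_0,& U_n(\xi_0)\to U_A(\xi_0)>U_P(\xi_0);\\
w(\xi_0)<1:& U\le U_P\text{ near }\xi_0,& U_n(\xi_0)\to U_P(\xi_0).
\end{array}
\label{edges}
\end{equation}
The two AFM saddles cannot cancel, since the integrand is even in $s$.

\subsection{The pinching point}
\label{sec:pinch}

At $\xi_c$ the contour just constructed has its only maximum at $(p,s)=(u_P,0)$. Fix a small $\delta>0$ and let $\xi$ be close to $\xi_c$. The part $|s|>\delta$ of the contour stays strictly below the level $U_P$. The $p$-integral is entire and even in $s$, and its saddle is nondegenerate. For complex $|s|\le2\delta$ it is therefore $O(e^{n\Re\Phi(s^2)})$, uniformly. It remains to choose a path from $\sigma=0$ to $\sigma=\delta^2$.

By Eq.~\eqref{Phi}, $\Phi$ has one nondegenerate critical point near $0$, which continues the AFM branch. So $\Phi=\Psi_A-\chi(\sigma)^2$, where $\chi$ is conformal, and at $\xi_c$ it is real and increasing for real $\sigma$. The function $\zeta=-\chi(0)$ is holomorphic in $\xi$ and satisfies
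\begin{equation}
\zeta^2=\Psi_A-\Psi_P,\qquad \zeta=\sqrt{\frac3{2k}}\,(w-1)\,[1+o(1)].
\label{zeta}
\end{equation}
In the $\chi$-plane the path starts at $-\zeta$ and ends near a fixed positive number. If $\Re\zeta\le0$, we move horizontally to the right, and $\Re\Phi\le U_P$. If $\Re\zeta>0$, we move straight to $0$ and then along the real axis, and $\Re\Phi\le\max(U_P,U_A)$. The short final piece lies below both levels. Since $U_A-U_P=\Re\zeta^2$, we obtain
\begin{equation}
U\le U_A\quad\text{if }|\arg\zeta|<\pi/4,\qquad U\le U_P\quad\text{otherwise}.
\label{sector}
\end{equation}

We have $dw/d\xi=-2w\coth u_P/(1+w)$, and $\coth^2u_P=1-1/k$ at $\xi_c$. So $\zeta$ has a simple zero at $\xi_c$ if $k\ne1$. If $k=1$, then $w-1\sim-(\xi-\xi_c)^2/4$ and $\xi_c$ is a corner of $\cS$. In both cases $\zeta$ maps $\cS$ locally onto a half-disc, with $B_A$ going to the positive axis. Hence $|\arg\zeta|=\pi/4$ is a single arc in $\cS$, with the angle stated in Theorem~\ref{T1}.

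\subsection{The negative axis}
\label{sec:neg}

Let $0\le\xi\le\xi_e$. We study $f=\Re\phi$ on the closed upper half-plane of $m=\alpha+i\tau$. It equals $-\infty$ at the \emph{wells} $b_l=(i\pi l-\xi)/k$, $l\ge0$, and is harmonic at all other points off the cut. Let $L$ be the horizontal line $\Im u=\pi/2$. Equations~\eqref{phi} and~\eqref{dphi} give
\begin{equation}
f(m+i\pi/k)<f(m)\ \text{ away from the wells},\qquad \partial_\tau f<0\ \text{ on $L$ and on the cut}.
\label{mono}
\end{equation}
The first inequality holds because $|m-t|$ increases. The second holds because $\coth u$ is real there and $\Im v>0$; on the cut it refers to the one-sided derivative, away from $b_0$.

\begin{lemma}
\label{L2}
For every $c$, each component of $\{f<c\}$ contains a well. All wells with large $l$ lie in one component.
\end{lemma}

\begin{proof}
On a bounded component without a well, $f$ would attain a minimum. This is impossible on the cut, by Eq.~\eqref{mono}. It is also impossible elsewhere, since $f$ is harmonic there and even in $\tau$.

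Let $f^+\ge f$ be obtained by replacing $|\sinh u|$ with $\cosh\Re u$. As $\tau$ grows, $f^+$ decreases to $-\infty$, locally uniformly in $\alpha$. This proves the second assertion. It also shows that a point with $f^+<c$ is joined to a well within $\{f<c\}$, by moving up and then horizontally.

For large $|m|$ we have $f^+=-\xi\alpha+\ln\cosh\Re u-\ln|m|+O(1)$. Choose $M\ge1$, with $k\tanh M>\xi$ if $\xi<k$. Let $W=\{|\Re u|\le M\}$ if $\xi<k$, and $W=\{\Re u\ge-M\}$ otherwise. All distant points of $W$ have $f^+<c$.

Outside $W$ we have $f\ge c_1|\alpha|-\ln|m|-c_2$ with $c_1>0$. A distant point outside $W$ with $f<c$ therefore has large $\tau$. On its horizontal line $\partial_\alpha f=-\xi+k\Re\coth u+O(1/\tau)$, and $|\Re\coth u|\ge\tanh M$ outside $W$. So $f$ decreases along this line until $W$ is reached. Hence every unbounded component contains a point with $f^+<c$.
\end{proof}

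The paramagnetic saddle $m_P=-\coth u_P$ lies below $L$. For $\xi<\xi_e$ it is nondegenerate and has two descending sectors. For $\xi=\xi_e$ it is real and less than $-1$. Write $\phi'=v-g(g(v))$ with $g(v)=\xi-k\coth v$. At this point $g'=1$ and $g''<0$, so $\phi''=0$ and $\phi'''>0$. There are again two descending sectors in the upper half-plane, around the directions $\pi/3$ and $\pi$, with an ascending sector between them.

\begin{lemma}
\label{L3}
The set $\{f<U_P\}$ has exactly two components, one for each descending sector at $m_P$.
\end{lemma}

\begin{proof}
If both sectors belonged to one component, there would be a Jordan curve through $m_P$ on which $f\le U_P$ and which encloses an ascending sector. This contradicts the maximum principle.

Suppose that both components reach $L$. Two paths from $m_P$, together with a segment of $L$, then bound a domain below $L$ that contains an ascending sector. The maximum of $f$ on this domain exceeds $U_P$, so it is attained inside the segment. This contradicts $\partial_\tau f<0$.

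So one of the two components stays below $L$, and by Lemma~\ref{L2} it contains $b_0$. The other contains some $b_l$ with $l\ge1$. Thus $b_0$ and $b_l$ are joined by a path with $f\le U_P$. By Eq.~\eqref{mono}, the translates of this path join $b_j$ to $b_{j+l}$ within $\{f<U_P\}$ for every $j\ge1$. By Lemma~\ref{L2}, all $b_j$ with $j\ge1$ then lie in one component, and there is no third component.
\end{proof}

\emph{The AFM saddles.} Let $0\le\xi<k$. On $m>1$, $\phi'$ runs from $-\infty$ to $k-\xi>0$. At any zero of $\phi'$ we have $u>0>v$, so $D>0$ and $\phi''>0$. Hence there is exactly one zero $m_A$, it depends analytically on $\xi$, and it is the minimum of $f$ on $m>1$. Exchanging $u$ and $v$ gives a second saddle $m_A'<-1$ with the same $\mu$ and the same value $U_A$. At $\xi=0$ this is the pair found in Sec.~\ref{sec:circle}, whose maximizer has $\theta=0$ by symmetry.

Since $|Q|<D$, Eq.~\eqref{QD} shows that $Q$ has the sign of $\xi$. For $0<\xi<k$ it follows that
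\[
\frac{dU_A}{d\xi}=-\frac{D\sinh Q}{k\sinh D}<0<2\Re\coth u_P=\frac{dU_P}{d\xi}.
\]
We have $U_A(0)>U_P(0)$ by Eq.~\eqref{edges}. Also $U_A\to-\infty$ as $\xi\uparrow k$, because $f=(k-\xi)m-\ln m+O(1)$ for large real $m$. So $\xi_1$ exists and is unique. Near $\xi_1$, the set $U_A=U_P$ is one analytic arc transverse to the real axis.

\emph{The contour.} We construct the upper half of the loop and complete it by reflection. For $\xi<k$ its ends are $m_A$ and $m_A'$. From each end it descends, starting vertically, to a well, as Lemma~\ref{L2} allows. It joins the two wells as in Lemma~\ref{L3}, passing through $m_P$ at most once. For $k\le\xi\le\xi_e$ the ends are a large positive $m$ and a real point just to the left of $b_0\le-1$. Both lie in $\{f<U_P\}$, and we join them in the same way. A small perturbation keeps the path off the cut.

On this loop $f\le\max(U_A,U_P)$, where $U_A$ is omitted for $\xi\ge k$. Equality can hold only at $m_A$, $m_A'$, $m_P$ and $\overline{m_P}$. For $\xi<\xi_e$,
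\begin{equation}
\frac{\partial U_P}{\partial\Im\xi}=-\frac{d\Im\Psi_P}{d\xi}=\frac{2\Im u_P}k>0 ,
\label{flux}
\end{equation}
so $m_P$ is higher than its mirror saddle just above the real $\xi$-axis. The stability property now gives, in $\cS$,
\begin{equation}
U\le U_A\ \text{near }[0,\xi_1),\qquad U\le\max(U_A,U_P)\ \text{near }\xi_1,\qquad U\le U_P\ \text{near }(\xi_1,\xi_e).
\label{bottom}
\end{equation}

Near $\xi_e$, the degenerate saddle splits into two roots of $u+k\coth u=\xi$, namely $u_\pm=\operatorname{arcsinh}\sqrt k\pm c\sqrt{\xi-\xi_e}+\cdots$ with $c>0$. Here $u_+=u_P$, and stability gives $U\le\max(\Re\Psi_+,\Re\Psi_-)$. Integrating $\Psi_\pm'=2\coth u_\pm$ yields $\Psi_+-\Psi_-=-X(\xi)^{3/2}$. The function $X$ is analytic and real on the real axis, with $X(\xi_e)=0$ and $X'(\xi_e)>0$. Therefore
\begin{equation}
U\le U_P\quad\text{near $\xi_e$, for }\pi/3\le\arg X\le\pi .
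\label{tip}
\end{equation}
The remaining sector lies in the half-plane $\Re\xi>\xi_e$.

\subsection{Density of roots in the thermodynamic limit}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Eq.~\eqref{edges} and the maximum principle, $U=U_A$ near the points of the left and top edges with $w>1$, and $U=U_P$ near those with $w<1$. By Appendix~\ref{app}, $U$ is harmonic for $\Re\xi>\xi_e$, so it equals $U_P$ in that part of $\cS$. Each region in Eqs.~\eqref{sector}, \eqref{bottom} and~\eqref{tip} is linked to one of these sets by a chain of overlapping open sets that carry the same harmonic bound. The maximum principle turns all the bounds into equalities. This proves (a) and the local statements in (b). The densities are the jumps of the normal derivative of $U$, divided by $4\pi$.

Suppose that a connected open subset of the interior of $\cS$ avoids the support of $\nu$ and meets the neighborhoods of both $B_A$ and $B_P$. Then $U=U_P$ on it by unique continuation. This is impossible, because $U=U_A>U_P$ close to $B_A$. This completes (b).

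Since $U(\bar\xi)=U(\xi)$, Eq.~\eqref{flux} shows that $\nu$ has the density~\eqref{rho} on the real axis. There are no atoms at $\pm\xi_1$ or $\pm\xi_e$, because $U$ is bounded there. This bounds from above the limiting fraction of real zeros in any closed interval.

For the lower bound, let $\xi_1<\xi<\xi_e$. The ends of the half-contour lie in different components of $\{f<U_P\}$. Otherwise the whole loop could be placed strictly below the level $U_P$, contradicting (a). So the loop passes once through $m_P$ and once through $\overline{m_P}$, and is lower elsewhere. The saddle-point formula gives, locally uniformly,
\[
Z_n=\pm a(\xi)\,e^{nU_P}\bigl[\cos\bigl(n\Im\Psi_P+\vartheta(\xi)\bigr)+o(1)\bigr],
\]
with $a>0$ and $\vartheta$ smooth. By Eq.~\eqref{flux}, $Z_n$ changes sign at least $2n\int_I\rho\,d\xi-O(1)$ times on any compact interval $I\subset(\xi_1,\xi_e)$. This proves (c).

Finally, Eqs.~\eqref{P} and~\eqref{flux} give $\frac d{d\xi}(\Im w+\arg w)=2\Im u_P/k$. The quantity $\Im w+\arg w$ increases from $0$ at $\xi=0$ to $\pi$ at $\xi_e$. So the real zeros have limiting mass $1-F(k)$, with $F$ as in Eq.~\eqref{F}. There are no zeros with $z>0$, and (d) follows.
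\end{proof}

\section{Root Curves at High and Low Temperatures}
\label{sec:curves}

\subsection{High temperatures}

\begin{proof}[Proof of Theorem~\ref{T2}]
Put $\xi=k^{3/2}x$ and $m=M/\sqrt k$. Uniformly for $|x|\le2$ and $M$ in a fixed annulus $1/r\le|M|\le r$, expansion of Eq.~\eqref{phi} gives
\begin{equation}
\phi=\ln k-1+k\,[\phi_0+O(k)],\qquad \phi_0=-x\Bigl(M-\frac1M\Bigr)+\frac{M^2+M^{-2}}6 ,
\end{equation}
with a holomorphic error. Since $\phi_0'=(1+M^{-2})[(M-1/M)/3-x]$, the function $\phi$ has exactly four critical points in the annulus when $r$ is large and $k$ is small.

Two of them come from the roots $u=\pm i\sqrt k\,[1+O(k)]$ of $u+k\coth u=\xi$. These are $m_P$ and its mirror saddle. Their values of $\phi_0$ are $\mp2ix-1/3$, and $m_P$ is the higher one for $\Im x>0$. For the other two, put $Q=\sqrt k\,q$ and $D^2=kd$. Equations~\eqref{QD} become
\[
d=q^2+4+O(k),\qquad x=q(d-q^2)/12+O(k).
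\]
The implicit function theorem gives a solution that is holomorphic for $|x|\le2$, with $q=3x+O(k)$. This is the AFM branch. It supplies the two critical points with $M-1/M=3x+O(k)$, whose common value of $\phi_0$ is $1/3-3x^2/2$. For generic $x$ these four points are distinct, and by continuity they account for all critical points for every $x$.

Apply Lemma~\ref{L1} to the contour $|M|=1$, with $K=\{2/r\le|M|\le r/2\}$ and $K'=\{1/r\le|M|\le r\}$. For small $k$ we have $C-c\le c_0k$, with $c_0$ independent of $r$. For large $r$, we have $|\phi_0'|\ge|M|/4$ when $|M|\ge r/2$, and $\phi_0$ is invariant under $M\to-1/M$. So every path from $K$ to $\partial K'$ has $\int|\phi'|\,|dm|\ge kr^2/16$. Fix $r$ with $r^2>16c_0$, and then take $k$ small. We obtain
\begin{equation}
U\le\max(U_A,U_P)\qquad\text{for }|x|<2,\ \Im x\ge0 .
\label{small}
\end{equation}

The critical values give $\Psi_A-\Psi_P=k[-\tfrac32(x-2i/3)^2+O(k)]$. By Eq.~\eqref{zeta}, this function has a double zero at $x_c=\xi_c/k^{3/2}=2i/3+O(k)$. Its square root is therefore holomorphic for $|x|<3/2$, and
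\[
\zeta=i\sqrt{3k/2}\,(x-x_c)\,[1+O(k)].
\]
Follow the curve $\arg\zeta=\pi/4$ from $x_c$ until it meets the real axis, and call this arc $\Gamma$. In the variable $x$ it is $C^1$-close, with error $O(k)$, to the segment from $2i/3$ to $2/3$. On it $U_A=U_P$, so it ends at $\xi_1=\frac23k^{3/2}[1+O(k)]$.

By Eq.~\eqref{small}, $U\le U_A=U_P$ on $\Gamma$. In the bounded component of $\cS\setminus\Gamma$, the function $U-U_A$ is subharmonic. By Theorem~\ref{T1}(a) it is nonpositive on the boundary and vanishes near $B_A$, so it vanishes identically. The same argument applies to $U-U_P$ in the other component, where this function vanishes for $\Re\xi>\xi_e$. The limit potential is thus unique, and the whole sequence converges. Finally,
\[
F(k)=\frac2{\pi k}\int_0^{\xi_1}\Im u_P\,d\xi=\frac{2\xi_1}{\pi\sqrt k}\,[1+O(k)]=\frac{4k}{3\pi}+O(k^2).\qedhere
\]
\end{proof}

For fixed $n$ and $k\to0$, the zeros $\xi_j$ are real and of order $\sqrt k$~\cite{HL,SBDS}. Theorem~\ref{T2} shows that reality is lost when $n\to\infty$ is taken first, and that this happens on the smaller scale $k^{3/2}$.

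\subsection{Low temperatures}

\begin{proof}[Proof of Theorem~\ref{T3}]
In terms of $\lambda$, the summand of Eq.~\eqref{Z} is $\binom na\binom nb\lambda^{a+b}e^{-4kab/n}$. Inclusion and exclusion give
\[
\mathcal Z_{\rm AFM}=2\sum_{b<\epsilon n}\binom nb\lambda^b\bigl(1+\lambda e^{-4kb/n}\bigr)^n-\sum_{a,b<\epsilon n}(\cdots)+\sum_{a,b\ge\epsilon n}(\cdots).
\]
For $|\lambda|\le\Lambda$ we have $\sum_{b<\epsilon n}\binom nb|\lambda|^b\le e^{n\delta}$, where $\delta\to0$ as $\epsilon\to0$. By convexity, $|1+\lambda t|\le\max(1,|1+\lambda|)$ for $0\le t\le1$. The last sum is at most $(1+\Lambda)^{2n}e^{-4k\epsilon^2n}$ in modulus. Hence $V_k=U+k-2\Re\xi+\ln4$, the limit of $n^{-1}\ln|\mathcal Z_{\rm AFM}|$, satisfies
\[
V_k\le\ln\max(1,|1+\lambda|)+o(1)\qquad(k\to\infty),
\]
locally uniformly in $\lambda$.

The terms with $b=0$ give $V_k(1)\ge\ln2$. The point $\lambda=-1$ is $\xi=k$, where $U=U_P$ by Theorem~\ref{T1}. We have $U_P(\xi_e)=k+\ln k+1$ and $dU_P/d\xi=2(\xi-\Re u_P)/k\le2\xi/k$. Since $\xi_e=k+\frac12+\frac12\ln4k+O(1/k)$, it follows that
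\[
V_k(-1)\ge1+\ln4k-(\xi_e^2-k^2)/k=o(1).
\]
Any $L^1_{\rm loc}$ limit of the subharmonic functions $V_k$ thus attains the upper bound at one point inside the circle and at one point outside. By the maximum principle it equals $\ln\max(1,|1+\lambda|)$. Applying $\nabla^2/4\pi$ gives the stated measure, which has no mass on the real axis.
\end{proof}

\subsection{Comparison with the numerical root curves}

Equation~\eqref{zeta} shows where the rule of the lowest free energy fails. The condition $U_A=U_P$ has two solution arcs in $\cS$ at the pinching point, $|\arg\zeta|=\pi/4$ and $|\arg\zeta|=3\pi/4$. Beyond the second arc $U_A>U_P$ again. The rule then selects the AFM saddle, and so predicts a second root curve with an AFM phase behind it. For $k>1$ it does so even at real fields just above the critical field, where the staggered magnetization of that saddle is imaginary.

By Eq.~\eqref{sector}, the AFM saddle does not contribute there, and near the pinching point the second arc carries no mass. Theorem~\ref{T1} shows, at every temperature, that the exterior phase is paramagnetic and that no second root curve reaches the real axis or the unit circle. This applies in particular to the values $k=0.5$, $1$, $1.5$ and $5$ plotted in Ref.~\cite{SBDS}. For $k<k_0$, Theorem~\ref{T2} excludes a second curve anywhere in the plane. These results are consistent with the absence of finite-size zeros near the additional curve.

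\section{Conclusion}

We have found the limiting density of the real Yang-Lee zeros of the mean-field antiferromagnet, and the exact fraction of non-real zeros, at every temperature. This fraction is always positive. It behaves as $4k/3\pi$ at high temperatures and tends to $1$ at low temperatures. For small $k$ the limiting distribution is determined completely. Its only non-real part is one closed curve, which surrounds a complex AFM phase.

The constant $k_0$ has not been estimated. For fixed $k\ge k_0$ we have determined the ends of the root curves and their total mass, but we have not proved that the two ends are joined by a single analytic arc. We conjecture that they are, with $U=U_A$ on one side and $U=U_P$ on the other, for all $k$.

\appendix
\section{A Zero-Free Half-Plane}
\label{app}

We show that for every $\epsilon>0$ and all large $n$, $Z_n$ has no zeros with $|\Re\xi|\ge\xi_e+\epsilon$. The argument is the standard recursion for ratios of partition functions~\cite{Weitz,PR}.

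Consider any finite graph with weights $\exp(-\kappa\sum_{\langle ij\rangle}\sigma_i\sigma_j+\sum_ih_i\sigma_i)$. Let $0<\kappa<\varrho$ and $\gamma=\operatorname{artanh}(\tanh\kappa\coth\varrho)\ge\kappa$. Suppose that $\Re h_i\ge\varrho+\gamma\deg i$ for all $i$. Let $Z_i^\pm$ be the partition function restricted to $\sigma_i=\pm1$. We claim that $Z_i^+\ne0$ and $|Z_i^-/Z_i^+|\le e^{-2\varrho}$. In particular, $Z\neq0$.

We use induction on the number of vertices. The quantity $e^{\mp h_i}Z_i^\pm$ is the partition function of the graph without $i$, with the fields of the neighbors of $i$ shifted by $\mp\kappa$. Change these shifts from $-\kappa$ to $+\kappa$, one neighbor $j$ at a time. All the systems involved satisfy the hypothesis, because each neighbor has lost an edge. One step multiplies the partition function by
\[
\frac{1+t\tanh\kappa}{1-t\tanh\kappa},\qquad t=\frac{Z_j^+-Z_j^-}{Z_j^++Z_j^-},
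\]
where $t$ is evaluated with $h_j$ unshifted. By induction $|t|\le\coth\varrho$, so this factor has modulus at most $e^{2\gamma}$. Thus $|Z_i^-/Z_i^+|\le\exp(-2\Re h_i+2\gamma\deg i)\le e^{-2\varrho}$, as claimed.

In our model $\kappa=k/n$ and every degree is $n$. With $\varrho=\operatorname{arcsinh}\sqrt k$, the threshold $\varrho+n\gamma$ tends to $\varrho+k\coth\varrho=\xi_e$.

\end{document}
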